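\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Iind}{I_{\mathrm{ind}}}
\newcommand{\Ijt}{I_{\mathrm{joint}}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity Region for Faithful Simulation\\ of Broadcast Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server Charlie holds a quantum system, and each of several receivers
wants a faithful simulation of its own measurement on it. Each receiver
has a link from Charlie and shares randomness with him, both at limited
rates. Earlier work gave achievable regions. This paper finds the
single-letter capacity region for any number of receivers with
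independent randomness. For rates outside the region it finds all
attainable error vectors, which yields a strong converse with a sharp
threshold. When one of two receivers also knows the randomness of the
other, it gives improved inner bounds and outer bounds that meet them in
several cases.
\end{abstract}

\section{Introduction}
Network information theory \cite{ElGamalKim} asks how many bits are
needed when each node wants only part of the data. If a server has
classical data and a separate link to every node, each link can be
optimized by itself. If the data is a quantum system, this is no longer
so, because one measurement has to produce all the messages.

For a single link the problem was solved by Winter \cite{Winter}; see
also the overview \cite{WildeAl}. A measurement with outcome $X$ can be
faithfully simulated if and only if the communication rate is at least
$I(X;R)$, where $R$ is the reference system, and communication plus
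common randomness is at least $H(X)$. Networks with several measuring
nodes were studied in \cite{Atif}.

H{\o}st-Madsen \cite{HM} posed a broadcast version. Charlie has a POVM
$\{\Lambda_x\}$, Alice wants $g_A(x)$, Bob wants $g_B(x)$, and each
simulation is judged separately. That paper gives two regions, one for
independent randomness and one in which Bob knows Alice's randomness, and
leaves the converse open. The closest other work is by Chakraborty,
Padakandla and Sen \cite{CPS}. They give an inner bound for simulating a
prescribed joint POVM over two links, which contains the region of
\cite{HM} for independent randomness. Bernard and Padakandla \cite{BP}
recently extended this to layered inner bounds for multiple descriptions
of an instrument. Matching converses are known for broadcast simulation
when the \emph{joint} output is prescribed and pairwise randomness or
entanglement is unlimited \cite{CRBT,CGB,PS}. They do not apply to the
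problem of \cite{HM}, where the joint law of the outputs is free and need
not be i.i.d.

This paper closes the problem for independent randomness.
Theorem~\ref{thm:cap} gives the capacity region for any number of
receivers, also with quantum side information. It can be strictly larger
than the regions of \cite{HM,CPS}, because Charlie should in general
simulate a different POVM from the one he is given. For two links and a
fixed joint POVM, the direct part is the inner bound of \cite{CPS}; the
optimization over joint POVMs and the converse are new.
Theorem~\ref{thm:err} determines the attainable errors at all rates, even
for incompatible measurements. Corollary~\ref{cor:free} says exactly when
broadcasting costs nothing extra. Theorem~\ref{thm:shared} improves the
other region of \cite{HM} and is optimal for the class of codes used
there. The unrestricted problem in which Bob knows Alice's randomness is
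solved only in special cases.

We use the notation and the standard results of \cite{WildeBook}, such as
strong subadditivity, Uhlmann's theorem, and the Fano and
Alicki--Fannes--Winter (AFW) inequalities. All systems are finite and
logarithms are binary. We write $[K]=\{1,\dots,K\}$,
$X_U=(X_k)_{k\in U}$ and $s^+=\max\{s,0\}$. The identity is $\id$, and
$\pi$ is a uniform distribution.

\section{Problem statement}
Charlie has $n$ copies of a system $C$ in the state $\rho$, purified by
$\phi$ on $CR$. We restrict all operators on $C$ to the support of
$\rho$, so that $\rho$ is invertible. Receiver $k\in[K]$ wants the POVM
$\{\Lambda^k_x\}_{x\in\mathcal X_k}$, whose ideal output is
\[
 \omega_k=\sum_x|x\rangle\langle x|^{X_k}\otimes\Tr_C\{\Lambda^k_x\phi\}.
\]
In \cite{HM} the receivers are $A$ and $B$, and
$\Lambda^k_{y}=\sum_{x:g_k(x)=y}\Lambda_x$. We allow arbitrary POVMs.

In Schmidt bases, $\Tr_C\{\Gamma\phi\}=(\sqrt\rho\,\Gamma\sqrt\rho)^T$.
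Inverting this relation gives the \emph{steering property}: a
classical-quantum state is produced by a POVM on $C$ if and only if its
marginal on $R$ is $\rho_R$. The same holds for $n$ copies.

For $T\subseteq[K]$, let $\mathcal Q_T$ be the set of states $\tau$ on
$X_TR$, classical on $X_T$, with $\tau_{X_kR}=\omega_k$ for all $k\in T$.
These are the outputs of all joint POVMs that have the required
marginals. The set is compact and convex, and it is empty if the POVMs
are incompatible. We put $\mathcal Q=\mathcal Q_{[K]}$.

In a \emph{code}, Charlie shares a uniform $M_k\in\mathcal M_k$ with
receiver $k$. The $M_k$ are independent of each other and of the source.
Charlie measures $C^n$ with a POVM that depends on all of them. He
obtains messages $J_k\in\mathcal J_k$, and receiver $k$ outputs
$X_k^n=f_k(J_k,M_k)$. As in the codes of \cite{Winter,HM}, the maps $f_k$
are deterministic, so all randomness at the receivers is counted. We call
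the resulting state $\sigma$.

\section{Faithful simulation}
The error of receiver $k$ is
\[
 e_k=\tfrac12\|\sigma_{X_k^nR^n}-\omega_k^{\otimes n}\|_1 ,
\]
which is half the distance used in \cite{HM}. Nonnegative rates
$(R_k,S_k)_k$ are \emph{achievable with errors} $(\epsilon_k)_k$ if there
is a code for every $n$ such that the limits superior of
$\frac1n\log|\mathcal J_k|$, $\frac1n\log|\mathcal M_k|$ and $e_k$ are at
most $R_k$, $S_k$ and $\epsilon_k$. The \emph{capacity region} consists
of the rates achievable with all $\epsilon_k=0$.

In Theorem~\ref{thm:cap} only, receiver $k$ may also hold a subsystem
$E_k$ of $R$. Then Charlie's POVM outputs $X_k^n$ along with $J_k$, and
$e_k$ is evaluated before decoding. Receiver $k$ must recover $X_k^n$
with probability tending to one, by a measurement on $E_k^n$ that depends
on $(J_k,M_k)$. For trivial $E_k$ this gives the same capacity region as
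above, with $f_k$ the most likely guess.

\begin{thm}\label{thm:cap}
The capacity region is the set of rates for which some
$\tau\in\mathcal Q$ satisfies, for all $U\subseteq[K]$ and all $k$,
\begin{align}
 \sum_{k\in U}R_k&\ge\sum_{k\in U}H(X_k|E_k)-H(X_U|R)_\tau,\label{eq:sum}\\
 R_k+S_k&\ge H(X_k|E_k).\label{eq:key}
\end{align}
In particular, for Alice and Bob without side information it is
\begin{gather}
 R_k\ge I(X_k;R),\quad R_k+S_k\ge H(X_k),\quad k=A,B,\label{eq:winter}\\
 R_A+R_B\ge\Iind,\label{eq:two}
\end{gather}
where
$\Iind=\min_{\tau\in\mathcal Q}\,[\,I(X_A,X_B;R)+I(X_A;X_B)\,]$.
\end{thm}

Computing $\Iind$ is a convex problem, since it amounts to maximizing
$H(X_A,X_B|R)$ over $\mathcal Q$. The region of \cite{HM} for independent
randomness is (\ref{eq:winter}) together with $R_B\ge I(X_B;R,X_A)$. This
is one corner of the region (\ref{eq:sum})--(\ref{eq:key}) for one choice
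of $\tau$.

For given rates, call $T\subseteq[K]$ \emph{servable} if
$(R_k,S_k)_{k\in T}$ is in the capacity region of the receivers in $T$.
The empty set is servable.

\begin{thm}\label{thm:err}
Rates are achievable with errors $(\epsilon_k)_k$ if and only if there is
a random servable set $\mathbf T$ with
\[
 P(k\notin\mathbf T)\le\epsilon_k\quad\text{for all }k.
\]
For rates outside the capacity region there is a $c>0$ such that every
sequence of codes with these rates has $\sum_ke_k\ge1-2^{-cn}$ for large
$n$.
\end{thm}

Thus Charlie can do no better than to choose at random whom to serve. For
two receivers and $\epsilon_A,\epsilon_B<1$, the achievable rates are
given by (\ref{eq:winter})--(\ref{eq:two}) if $\epsilon_A+\epsilon_B<1$,
and by (\ref{eq:winter}) alone if $\epsilon_A+\epsilon_B\ge1$.

\begin{cor}\label{cor:free}
With enough randomness, the single-link rates $R_k=I(X_k;R)$ are
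simultaneously achievable with vanishing errors if and only if
\begin{equation}
 [\Lambda^k_x,\;\rho^{it}\Lambda^l_y\rho^{-it}]=0\label{eq:comm}
\end{equation}
for all $k\ne l$, all outcomes $x,y$, and all real $t$.
\end{cor}

For maximally mixed $\rho$, for instance, every pair of compatible but
noncommuting POVMs needs extra communication.

Next let there be two receivers with compatible POVMs, and let Bob know
Alice's randomness, so that $X_B^n=f_B(J_B,M_A,M_B)$. Put $S=S_A+S_B$ and
\begin{align*}
 \Ijt&=\min_{\tau\in\mathcal Q}I(X_A,X_B;R),\\
 \mu&=\max\{H(X_A|R),H(X_B|R)\}.
\end{align*}
Let $\mathcal P(\lambda)$ be the region
\begin{align}
 R_A&\ge I(X_A;R),& R_A+S_A&\ge H(X_A),\label{eq:PA}\\
 R_B&\ge I(X_B;R),& R_B+S&\ge H(X_B),\label{eq:PB}
\end{align}
\vspace{-1.8em}
\begin{equation}
 R_A+R_B\ge\lambda,\qquad R_A+R_B+S\ge\lambda+\mu.\label{eq:PS}
\end{equation}
Call a sequence of codes \emph{nested} if Bob can also recover Alice's
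output with probability tending to one.

\begin{thm}\label{thm:shared}
Suppose Bob knows Alice's randomness.

(a) The capacity region contains $\mathcal P(\Iind)$ and is contained in
$\mathcal P(\Ijt)$.

(b) The rates achievable with vanishing errors by nested codes are
exactly those satisfying (\ref{eq:PA}) and
\begin{equation}
 R_B\ge\Ijt,\qquad R_B+S\ge\Ijt+\mu.\label{eq:nested}
\end{equation}
\end{thm}

This determines the capacity region in three cases. If $\Ijt=\Iind$, the
bounds in (a) agree. If (\ref{eq:comm}) holds, then
$\Iind=I(X_A;R)+I(X_B;R)$ and (\ref{eq:PS}) is redundant. If $g_A$ is a
function of $g_B$, then (\ref{eq:nested}) reduces to (\ref{eq:PB}).

The scheme of \cite{HM} for this setting forwards Alice's index to Bob,
so it is nested. Its condition $R_B+S_B\ge H(X_B|X_A)$ has to be read
with $R_B-R_A$ in place of $R_B$. Otherwise, for $g_A=g_B$ and $S=0$, it
would admit $R_B=I(X_B;R)$, which violates (\ref{eq:PB}) whenever
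$H(X_B|R)>0$. That scheme therefore needs $R_B+S\ge H(X_A,X_B)$. Even
without changing the POVM, (\ref{eq:nested}) lowers this by
$\min\{H(X_A|X_B,R),H(X_B|X_A,R)\}$.

\begin{example}
Let $\rho=\id/2$ be a qubit, with Pauli matrices
$\mathsf X,\mathsf Y,\mathsf Z$. For $u,v=\pm1$ consider
\begin{equation}
 \Lambda_{u,v}=\tfrac14\big(\id+(u\mathsf X+v\mathsf Z)/\sqrt3+uvD\big).
 \label{eq:ex}
\end{equation}
Charlie is given the tetrahedral POVM, $D=\mathsf Y/\sqrt3$. Alice wants
$u$ and Bob wants $v$. Put $\kappa(r)=1-H_b(\frac{1-r}2)$, where $H_b$ is
the binary entropy. Then $I(X_k;R)=\kappa(1/\sqrt3)\approx0.256$, the two
outputs are independent, and $I(X_A,X_B;R)=1$.

Every joint POVM has the form (\ref{eq:ex}) with $D$ Hermitian. The maps
$D\mapsto-\mathsf XD\mathsf X$, $D\mapsto-\mathsf ZD\mathsf Z$ and
$D\mapsto D^T$ come from unitary conjugation, relabeling and
transposition. They therefore preserve positivity of the effects and the
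value of $I(X_A,X_B;R)$, which is convex in $D$. Averaging over them
gives $D=0$, where the outputs are again independent. Hence
$\Ijt=\Iind=\kappa(\sqrt{2/3})\approx0.558$.

With Alice at her minimum rate and enough randomness, Bob needs the
following rates.
\begin{center}
\begin{tabular}{lc}
\hline
Region & $R_B$\\ \hline
\cite{HM}, Bob knows $M_A$ & $1$\\
\cite{HM}, independent randomness, and \cite{CPS} & $0.744$\\
Capacity, in both models & $0.302$\\
Single-link lower bound & $0.256$\\ \hline
\end{tabular}
\end{center}
So, contrary to a remark in \cite{HM}, independence of $X_A$ and $X_B$
does not make the region found there optimal.
\end{example}

Two questions are not settled here. One is the gap in
Theorem~\ref{thm:shared}(a); a similar gap appears in classical broadcast
synthesis with shared randomness \cite{MP}. The other is the trade-off
with $S_k$ when the receivers have free private randomness. In that model
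(\ref{eq:sum}) is still necessary, because private randomness can be
added to $M_k$ and the proof of (\ref{eq:sum}) uses only independence of
the $M_k$.

\subsection{Proof part I: achievability}
We hash the ideal outcomes and then let the hash values play the role of
the common randomness. This is the random binning method of \cite{YAG};
extractors were used for measurement compression in \cite{BRW}. A
\emph{hash} is a uniformly random function into bit strings, and
different hashes are independent. A string is \emph{decoupled} from a
system if their joint state is at vanishing trace distance from the
product of $\pi$ and the state of that system.

The first lemma is a distributed leftover hash lemma. Its proof combines
the second moment bound of \cite{Renner} with the mean-zero expansion of
\cite{CGB,CW}.

\begin{lem}\label{lem:hash}
Let $\tau_{Y_1\dots Y_KE}$ be classical on the $Y_k$, and let $s_k\ge0$
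satisfy $\sum_{k\in U}s_k\le H(Y_U|E)$ for all $U$. Fix $0<\delta<1$ and
let $h_k$ hash $Y_k^n$ to $b_k\le n(1-\delta)s_k$ bits. Then in
$\tau^{\otimes n}$ the tuple $(h_k(Y_k^n))_k$ is decoupled from $E^n$, on
average over the hashes.
\end{lem}
\begin{proof}
Let $\mathcal U_k$ be the channel that replaces its input by $b_k$
uniform bits, and write the channel $h_k$ as $\mathcal U_k+\Theta_k$.
Expanding the tensor product bounds the trace norm in question by
$\sum_{U\ne\emptyset}\|\Theta_U(\tau_{Y_UE}^{\otimes n})\|_1$, where
$\Theta_U=\bigotimes_{k\in U}\Theta_k$.

A term is zero if $s_k=0$ for some $k\in U$. Otherwise choose $\eta$ with
$(1-\delta)\sum_{k\in U}s_k<\eta<H(Y_U|E)$. By the quantum asymptotic
equipartition property \cite{TCR}, there are subnormalized states $\tau'$
and states $\zeta$ with
\[
 \|\tau'-\tau_{Y_UE}^{\otimes n}\|_1\to0,\qquad
 \tau'\le2^{-n\eta}\,\id\otimes\zeta .
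\]
Dephasing preserves both properties, so we may take
$\tau'=\sum_y|y\rangle\langle y|\otimes\tau'_y$. Since $\Theta_U$ is a
signed sum of $2^{|U|}$ channels, passing to $\tau'$ changes the term by
$o(1)$.

The block of $\Theta_U(\tau')$ at the hash value $w$ is
$D_w=\sum_yc_{w,y}\tau'_y$, where
\[
 c_{w,y}=\prod_{k\in U}\big(1\{h_k(y_k)=w_k\}-2^{-b_k}\big).
\]
Let $N=\prod_{k\in U}2^{b_k}$. The mean of $c_{w,y}c_{w,y'}$ is zero for
$y\ne y'$ and at most $1/N$ for $y=y'$. H\"older's inequality gives
$\|D_w\|_1\le\|\zeta^{-1/4}D_w\zeta^{-1/4}\|_2$, with inverses taken on
the support. Therefore
\[
 \mathbb E\|D_w\|_1^2
 \le\frac1N\sum_y\Tr\{\zeta^{-1/2}\tau'_y\zeta^{-1/2}\tau'_y\}
 \le\frac{2^{-n\eta}}N ,
\]
and $\sum_w\mathbb E\|D_w\|_1\le\sqrt{N2^{-n\eta}}\to0$.
\end{proof}

\begin{lem}\label{lem:rev}
Let $\theta_{WYR^n}$ be classical on $WY$, with
$\frac12\|\theta_{WR^n}-\pi\otimes\rho_R^{\otimes n}\|_1\le\epsilon$.
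There are POVMs $\{\Gamma^{(w)}_y\}_y$ on $C^n$ such that drawing $W$
uniformly and measuring $\Gamma^{(W)}$ produces a state $\sigma$ with
$\frac12\|\sigma-\theta\|_1\le\sqrt{2\epsilon}$.
\end{lem}
\begin{proof}
The root fidelity of $\theta_{WR^n}$ and $\pi\otimes\rho_R^{\otimes n}$
is at least $1-\epsilon$. By Uhlmann's theorem, the latter state has an
extension $\sigma$ to $Y$ with the same fidelity to $\theta$. Dephasing
$WY$ keeps this marginal and does not lower the fidelity. The trace
distance is then at most $\sqrt{1-(1-\epsilon)^2}\le\sqrt{2\epsilon}$.
Given $W=w$, the marginal on $R^n$ is exactly $\rho_R^{\otimes n}$, so
the steering property provides $\Gamma^{(w)}$.
\end{proof}

We also use compression with quantum side information \cite{DW,RR}. For
an i.i.d.\ classical-quantum source, $Y^n$ can be recovered from $E^n$
and a hash of rate above $H(Y|E)$, with vanishing error probability on
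average over the hash.

Fix $0<\delta<1$ and put $\gamma=1+\sum_k\log|\mathcal X_k|$. A \emph{key
hash} of nominal rate $s$ has $\lfloor n(1-\delta)s\rfloor$ bits. A
\emph{message hash} of nominal rate $r$ has
$\lceil n(r+\gamma\delta)\rceil$ bits. In every construction below the
key rates add up to at most $\gamma-1$. Hence a decoding condition that
holds with ``$\ge$'' for the nominal rates holds strictly for the actual
rates. At the end we let $\delta\to0$ slowly with $n$.

Now let $\tau\in\mathcal Q$ satisfy (\ref{eq:sum}) and (\ref{eq:key}),
and put $s_k=(H(X_k|E_k)-R_k)^+\le S_k$. With $U'=\{k\in U:s_k>0\}$,
inequality (\ref{eq:sum}) gives
\[
 \sum_{k\in U}s_k\le H(X_{U'}|R)\le H(X_U|R).
\]
In $\tau^{\otimes n}$, let $M_k$ be a key hash of $X_k^n$ of rate $s_k$,
and $J_k$ a message hash of $X_k^n$ of rate $R_k$. By
Lemma~\ref{lem:hash}, $M_{[K]}$ is decoupled from $R^n$. Since
$R_k+s_k\ge H(X_k|E_k)$, receiver $k$ can decode $X_k^n$. Fix hashes for
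which the sum of all these errors is at most its mean.
Lemma~\ref{lem:rev}, with $W=M_{[K]}$ and $Y=(X^n_{[K]},J_{[K]})$, gives
a code whose state is at vanishing distance from this one. Its simulation
and decoding errors therefore vanish.

\subsection{Proof part II: converse}
Take codes with vanishing errors. Let $\bar\tau$ be the average over the
$n$ positions of the one-position marginals of $\sigma_{X^n_{[K]}R^n}$.
Then $\frac12\|\bar\tau_{X_kR}-\omega_k\|_1\le e_k$, so all limit points
of $\bar\tau$ are in $\mathcal Q$.

Fano's inequality and data processing give
$H(X_k^n|J_k,M_k,E_k^n)=o(n)$, and hence
$H(X_k^n|M_k,E_k^n)\le nR_k+o(n)$. The AFW inequality gives
$H(X_k^n|E_k^n)\ge nH(X_k|E_k)-o(n)$. Together,
\begin{equation}
 n\big(H(X_k|E_k)-R_k\big)\le I(M_k;X_k^n|E_k^n)+o(n).\label{eq:c1}
\end{equation}
The right side is at most $nS_k+o(n)$, which proves (\ref{eq:key}).
Furthermore,
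\begin{align*}
 \sum_{k\in U}I(M_k;X_k^n|E_k^n)
 &\le\sum_{k\in U}I(M_k;X_U^n,R^n)\\
 &\le I(M_U;X_U^n,R^n)\\
 &=I(M_U;X_U^n|R^n)\\
 &\le H(X_U^n|R^n)\le nH(X_U|R)_{\bar\tau}.
\end{align*}
The second line uses independence of the $M_k$. The third uses their
independence from $R^n$, which Charlie's measurement does not affect. The
last line uses that $X_U^n$ is classical, and then strong subadditivity
and concavity of conditional entropy. We sum (\ref{eq:c1}) over $U$ and
pass to one limit point of $\bar\tau$. This gives (\ref{eq:sum}) for all
$U$ and completes the proof of Theorem~\ref{thm:cap}.

\subsection{Proof part III: nonvanishing errors}
For the direct part of Theorem~\ref{thm:err}, Charlie draws $\mathbf T$
privately and announces it with $K$ bits on each link. He then runs the
code of part I for $\mathbf T$, using prefixes of the shared bit strings.
By convexity, $e_k\le P(k\notin\mathbf T)+o(1)$.

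For the converse we would like to condition on the set of receivers that
succeed, as in classical change-of-measure proofs \cite{TW}; a threshold
at error sum one also appears in two-hop hypothesis testing \cite{CZT}.
The obstacle is that the natural tests for different receivers act on the
same $R^n$ and do not commute. We instead test everyone with one
measurement on a small random sample of positions, as in parameter
estimation for key distribution \cite{Renner}. Entropies are then bounded
on the unmeasured positions.

Let $d=\max_k|\mathcal X_k|$, $0<\delta<\frac14$ and
$\ell=\lceil\delta n\rceil$. Take $n$ so large that $\ell\le2\delta n$,
$|\mathcal J_k|\le2^{n(R_k+\delta)}$ and
$|\mathcal M_k|\le2^{n(S_k+\delta)}$.

\emph{Step 1: an operator bound.} Define the probability distributions
\[
 q_k(x^n)=\frac{|f_k^{-1}(x^n)|}{|\mathcal J_k||\mathcal M_k|}.
\]
Let $\sigma(x_U^n)$ be the subnormalized state of $R^n$ that accompanies
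the outputs $x_U^n$. Given $M_U=m_U$, the operators that accompany the
messages $j_U$ sum to $\rho_R^{\otimes n}$, so each is at most
$\rho_R^{\otimes n}$. We sum over the pairs $(j_U,m_U)$ that decode to
$x_U^n$, with weights $\prod_{k\in U}|\mathcal M_k|^{-1}$, and get
\begin{equation}
 \sigma(x_U^n)\le\rho_R^{\otimes n}\prod_{k\in U}|\mathcal J_k|\,q_k(x_k^n).
 \label{eq:op}
\end{equation}

\emph{Step 2: the tests.} Fix an informationally complete POVM on $R$,
with outcome $Z\in\mathcal Z$. Let $P_k$ be the law of $(X_k,Z)$ under
$\omega_k$. Choose a uniformly random set $L\subset[n]$ of size $\ell$
and measure the copies of $R$ in $L$. Let $\hat P_{k,L}$ be the empirical
law of $(X_k,Z)$ on $L$. Receiver $k$ \emph{passes} if
\begin{equation}
 q_k(X_k^n)\le2^{-n(H(X_k)-\delta)},\quad
 \|\hat P_{k,L}-P_k\|_\infty\le\delta.\label{eq:test}
\end{equation}
At most $2^{n(H(X_k)-\delta)}$ sequences violate the first condition. By
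typicality and Hoeffding's inequality, the test thus fails with
exponentially small probability on $\omega_k^{\otimes n}$. Since it acts
only on $X_k^nR^n$, for the code we have
\begin{equation}
 P(k\text{ fails})\le e_k+2^{-c'n},\label{eq:fail}
\end{equation}
where $c'>0$ does not depend on the code. All $K$ tests are now events in
one classical probability space.

\emph{Step 3: conditioning.} Fix a nonempty $T\subseteq[K]$, and let
$\mathcal E$ be the event that all $k\in T$ pass. Suppose that
\begin{equation}
 p=P(\mathcal E)\ge e^{-n\delta^3}.\label{eq:p}
\end{equation}
Put $p_L=P(\mathcal E|L)$ and $w_L=P(L|\mathcal E)$. For $p_L>0$, let
$\theta^L$ be the state of $X_TR$ on the positions outside $L$, given $L$
and $\mathcal E$. Let $\theta^L_i$ be its marginal at position $i$, and
\[
 \bar\tau=\sum_Lw_L\frac1{n-\ell}\sum_{i\notin L}\theta^L_i .
\]
We show that $\bar\tau$ nearly satisfies the conditions of
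Theorem~\ref{thm:cap} for $T$.

First, an output that occurs has
$q_k\ge1/(|\mathcal J_k||\mathcal M_k|)$. Since $p>0$, (\ref{eq:test})
implies
\begin{equation}
 R_k+S_k\ge H(X_k)-3\delta,\qquad k\in T.\label{eq:s1}
\end{equation}

Second, for $k\in T$ let $\bar P_k$ be the law of $(X_k,Z)$ under
$\bar\tau$. If we measure all $n$ copies of $R$, then
$\bar P_k=\mathbb E[\hat P_{k,L^c}|\mathcal E]$. In that experiment $L$
is independent of $(X_k^n,Z^n)$. Hoeffding's inequality for sampling
without replacement \cite{Hoeffding} gives
\[
 P\big(\|\hat P_{k,L}-\hat P_{k,[n]}\|_\infty>\delta\big)
 \le2d|\mathcal Z|e^{-2n\delta^3}.
\]
By (\ref{eq:p}), this event has probability at most $\delta$ given
$\mathcal E$, once $n$ is large. Also,
$\|\hat P_{k,L^c}-\hat P_{k,[n]}\|_\infty\le\ell/n\le2\delta$ always.
With (\ref{eq:test}) we obtain
\begin{equation}
 \|\bar P_k-P_k\|_\infty\le5\delta,\qquad k\in T.\label{eq:s2}
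\end{equation}

Third, let $U\subseteq T$ and consider the block of $p_L\theta^L$ for a
fixed value of $X_U$ outside $L$. It is a sum, over the matching $x_T^n$
that obey the first condition in (\ref{eq:test}), of terms
\[
 \Tr_{R^L}\{(\Xi\otimes\id)\,\sigma(x_T^n)\}.
\]
Here $0\le\Xi\le\id$ depends on $x_T^n$ and represents the second
condition. The sum only increases if we replace $\Xi$ by $\id$ and drop
the restrictions on $x^n_{T\setminus U}$. At most $d^{\ell|U|}$ terms
$\Tr_{R^L}\sigma(x_U^n)$ remain. Applying (\ref{eq:op}) and
(\ref{eq:test}) to each of them gives
\begin{gather*}
 p_L\,\theta^L_{X_UR}\le2^{-n\eta_U}\,\id\otimes\rho_R^{\otimes(n-\ell)},\\
 \eta_U=\sum_{k\in U}\big(H(X_k)-R_k-2\delta-2\delta\log d\big).
\end{gather*}
Conditional entropy is at least conditional min-entropy \cite{TCR}, so
\[
 H(X_U^{L^c}|R^{L^c})_{\theta^L}\ge n\eta_U+\log p_L .
\]
We average with the weights $w_L$ and note that
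$\sum_Lw_L\log p_L=\log p+D(w\|\pi)\ge\log p\ge-n\delta$. By strong
subadditivity and concavity, the average of the left side is at most
$(n-\ell)H(X_U|R)_{\bar\tau}\le nH(X_U|R)_{\bar\tau}$. Hence
\begin{equation}
 H(X_U|R)_{\bar\tau}\ge\eta_U-\delta,\qquad U\subseteq T.\label{eq:s3}
\end{equation}

\emph{Step 4: the random set.} Suppose that, for arbitrarily small
$\delta$, (\ref{eq:p}) holds for infinitely many $n$. For each such
$\delta$ choose a large $n$, and take a limit point $\tau$ of the states
$\bar\tau$ as $\delta\to0$. By (\ref{eq:s2}) and informational
completeness, $\tau\in\mathcal Q_T$. By (\ref{eq:s1}) and (\ref{eq:s3}),
$T$ is servable.

There are finitely many sets $T$. So for some $\delta>0$ and all large
$n$, every unservable $T$ has $p<e^{-n\delta^3}$. Let $\mathbf T$ be the
set of receivers that pass if this set is servable, and the empty set
otherwise. By (\ref{eq:fail}),
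\begin{equation}
 P(k\notin\mathbf T)\le e_k+2^{-c'n}+2^Ke^{-n\delta^3}.\label{eq:final}
\end{equation}
A limit point of the laws of $\mathbf T$ is the random set required in
Theorem~\ref{thm:err}. If $[K]$ is not servable, then
$\sum_kP(k\notin\mathbf T)\ge1$, and summing (\ref{eq:final}) gives the
exponential bound.

\subsection{Proof part IV: Bob knows Alice's randomness}
\emph{Converses.} The bounds (\ref{eq:PA}) and (\ref{eq:PB}) are
Theorem~\ref{thm:cap} for one receiver. Let $Y^n=(X_A^n,X_B^n)$, and let
$\bar\tau$ be as in part II. Since $R^n$ is i.i.d.\ and
$H(R^n|Y^n)\le nH(R|X_A,X_B)_{\bar\tau}$,
\[
 I(Y^n;R^n)\ge nI(X_A,X_B;R)_{\bar\tau}\ge n\Ijt-o(n).
\]
By the AFW inequality,
$H(Y^n|R^n)\ge\max_kH(X_k^n|R^n)\ge n\mu-o(n)$. Adding the two bounds
gives $H(Y^n)\ge n(\Ijt+\mu)-o(n)$.

On the other hand, $Y^n$ is a function of the messages and the
randomness, and the randomness is independent of $R^n$. Hence
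\begin{align*}
 I(Y^n;R^n)&\le n(R_A+R_B)+o(n),\\
 H(Y^n)&\le n(R_A+R_B+S)+o(n),
\end{align*}
which proves the outer bound in (a). For nested codes, Fano's inequality
gives $H(Y^n|J_B,M_A,M_B)=o(n)$. Then $R_A$ can be dropped from both
lines, which proves the converse in (b).

\emph{Removing randomness.} Both direct parts save randomness by giving
up the joint law of the outputs. Suppose that $W$ and $F$ are functions
of $Y^n$ such that, in $\tau^{\otimes n}$,
\begin{enumerate}
 \item[(i)] $(W,F)$ is decoupled from $R^n$;
 \item[(ii)] $F$ is decoupled from $X_A^nR^n$, and also from $X_B^nR^n$.
\end{enumerate}
As in part I, fix good hashes and apply Lemma~\ref{lem:rev}. This gives a
code with exactly uniform randomness $(W,F)$. By (ii),
\[
 \tfrac12\|\sigma_{FX_k^nR^n}-\pi\otimes\omega_k^{\otimes n}\|_1\to0,
 \qquad k=A,B.
\]
This distance is the mean over $f$ of the simulation error given $F=f$.
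Fix an $f$ for which the sum of the simulation and decoding errors is at
most its mean. The resulting code needs only the randomness $W$.

\emph{Direct part of (a).} Let $\tau$ attain $\Iind$ and put
$\nu=H(X_A,X_B|R)_\tau$, so that $\Iind=H(X_A)+H(X_B)-\nu$. For rates in
$\mathcal P(\Iind)$ let
\[
 s_k=(H(X_k)-R_k)^+,\qquad t=(s_A+s_B-S)^+ .
\]
As in part I, $s_k\le H(X_k|R)$ and $s_A+s_B\le\nu$. Since $s_A\le S_A$
and $s_B\le S$, we have $t\le\min\{s_A,s_B\}$. Also $t\le\nu-\mu$. This
is clear if $t=0$; otherwise both $s_k$ are positive and it is the second
inequality in (\ref{eq:PS}).

Let $W_k$ and $F_k$ be key hashes of $X_k^n$ of rates $s_k-t$ and $t$.
Let $J_k$ be a message hash of $X_k^n$ of rate $R_k$. Receiver $k$ can
decode from $(J_k,W_k,F_k)$. Put
\[
 W=(W_A,F_A,W_B),\qquad F=F_A\oplus F_B .
\]
Lemma~\ref{lem:hash} gives (i), as $(W,F)$ is a bijective image of the
four key hashes. Since $t\le\nu-\mu\le H(X_B|X_A,R)$, the lemma also
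decouples $F_B$ from $X_A^nR^n$. The same then holds for $F$, because
$F_A$ is a function of $X_A^n$. By symmetry we have (ii).

The rate of $W$ is $s_A+s_B-t\le S$. Alice needs only $(W_A,F_A)$, which
has rate $s_A\le S_A$ and is taken from $M_A$. The string $W_B$ is taken
from the remaining bits of $(M_A,M_B)$, and Bob computes
$F_B=f\oplus F_A$.

\emph{Direct part of (b).} Let $\tau$ attain $\Ijt$ and define $\nu$ in
the same way, so that $H(X_A,X_B)=\Ijt+\nu$. Put
\begin{gather*}
 s_A=\min\{H(X_A|R),S_A\},\\
 s_B=\min\{\mu,S\}-s_A,\qquad t=\nu-\mu .
\end{gather*}
Let $W_A$ and $J_A$ be key and message hashes of $X_A^n$, of rates $s_A$
and $R_A$. Let $W_B$ and $F$ be key hashes of the pair $Y^n$, of rates
$s_B$ and $t$. Let $J_B$ be a message hash of $Y^n$ of rate $R_B$, and
put $W=(W_A,W_B)$.

We have $s_A\le H(X_A|R)$ and $s_A+s_B+t\le\nu$, so Lemma~\ref{lem:hash}
gives (i). We have $t\le H(X_A,X_B|X_k,R)$ for both $k$, so it gives
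(ii). Alice can decode, since $R_A+s_A\ge H(X_A)$ by (\ref{eq:PA}).

Bob looks for the unique jointly typical pair that matches
$(W_A,W_B,F,J_B)$. A union bound over wrong pairs, taken separately for a
wrong and a correct first component, shows that he succeeds if
\begin{align*}
 R_B+s_A+s_B+t&\ge H(X_A,X_B),\\
 R_B+s_B+t&\ge H(X_B|X_A).
\end{align*}
The first condition is equivalent to (\ref{eq:nested}). It implies the
second, because $s_A\le H(X_A)$. Bob recovers both outputs, so the codes
are nested. Finally, $s_A\le S_A$ and $s_A+s_B\le S$, so the randomness
is available. This proves Theorem~\ref{thm:shared}.

\subsection{Proof part V: single-link rates}
By Theorem~\ref{thm:cap} and subadditivity, the rates in
Corollary~\ref{cor:free} are achievable if and only if some
$\tau\in\mathcal Q$ has
\begin{equation}
 H(X_U|R)=\sum_{k\in U}H(X_k|R)\quad\text{for all }U.\label{eq:ci}
\end{equation}
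We identify $R$ with $C$ and omit the transpose, which changes no entropy
of these classical-quantum states. An effect $\Gamma$ then corresponds to
the block $\sqrt\rho\,\Gamma\sqrt\rho$.

If (\ref{eq:ci}) holds, then $I(X_k;X_l|R)=0$ for $k\ne l$. By
\cite{HJPW}, this implies a decomposition
$R=\bigoplus_jR_j'\otimes R_j''$ in which
\[
 \tau_{X_kRX_l}=\bigoplus_j\alpha_j\,\tau^j_{X_kR_j'}\otimes\tau^j_{R_j''X_l}
\]
for some probabilities $\alpha_j$. Thus
$\rho=\bigoplus_j\alpha_j\rho_j'\otimes\rho_j''$. In each summand,
$\Lambda^k_x$ acts only on $R_j'$ and $\rho^{it}\Lambda^l_y\rho^{-it}$
acts only on $R_j''$. This gives (\ref{eq:comm}).

For the other direction we use the method of Petz \cite{Petz}. Let
$\mathcal A_k$ be the unital algebra generated by all
$\rho^{it}\Lambda^k_x\rho^{-it}$. By (\ref{eq:comm}), these algebras
commute with each other. Each is closed under adjoints and, by analytic
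continuation, under conjugation by any complex power of $\rho$. Let
$\tau$ be the output of the joint POVM $\{\prod_k\Lambda^k_{x_k}\}$.

Fix $l$, and put
\[
 \Omega_y=\sqrt\rho\,\Lambda^l_y\sqrt\rho,\qquad
 V_y=\Omega_y^{1/2}\rho^{-1/2},
\]
so that $V_y^\dagger V_y=\Lambda^l_y$. The linear map
\[
 \Delta(G)=\Omega_yG\rho^{-1}
 =(\rho^{1/2}\Lambda^l_y\rho^{-1/2})(\rho G\rho^{-1})
\]
preserves $\mathcal A_l$. It is positive semidefinite for the
Hilbert--Schmidt inner product, so $\Delta^{1/2}$ is a polynomial in
$\Delta$. Hence $V_y=\Delta^{1/2}(\id)\in\mathcal A_l$. For a product
$\Gamma$ of effects of the other receivers, it follows that
\begin{align*}
 V_y\sqrt\rho\,\Gamma\sqrt\rho\,V_y^\dagger
 &=\Omega_y^{1/2}\,\Gamma\,\Omega_y^{1/2}\\
 &=\sqrt\rho\,V_y^\dagger\Gamma V_y\sqrt\rho
 =\sqrt\rho\,\Gamma\Lambda^l_y\sqrt\rho .
\end{align*}
So the instrument $\{V_y\}$ on $R$ regenerates $\tau$ from its marginal
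without $X_l$. By data processing, $I(X_l;X_{[K]\setminus\{l\}}|R)=0$.
This holds for every $l$, and the chain rule gives (\ref{eq:ci}).

\end{document}
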